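\documentclass[11pt, oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem, parskip}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Greedy colorings of $C_4$-free graphs and their blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Grundy number} $\Gamma(G)$ of a graph $G$ is the largest number of colors that the greedy algorithm uses on $G$, over all orderings of the vertices. Zaker conjectured that $\Gamma(G)\ge\delta(G)+1$ for every $C_4$-free graph $G$. Gastineau, Kheddouci and Togni conjectured the special case in which $G$ is regular.

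In this paper, we disprove both conjectures, by viewing the color classes of a greedy coloring as maximal independent sets of nested subgraphs. For every fixed $g$ and all large $r$, we construct an $r$-regular bipartite graph of girth greater than $g$ whose Grundy number is at most $(1+o(1))r/\ln r$. Replacing every vertex by a clique of size $q$ multiplies this bound by $q$, uniformly in $q$. In particular, no inequality $\Gamma(G)\ge c\,\delta(G)$ with $c>0$ holds for all $C_4$-free graphs.

We further show that the construction is optimal among regular graphs up to a polylogarithmic factor: every $r$-regular graph of girth at least five has Grundy number $\Omega(r/\ln^{11}r)$.
\end{abstract}

\section{Introduction}
The greedy algorithm, also called First-Fit, scans the vertices of a graph in a given order and assigns to each one the least positive integer that does not appear on its neighbors. The colorings that arise in this way are easy to describe. A \emph{Grundy $k$-coloring} is a proper coloring using all of the colors $1,\dots,k$ in which every vertex of color $i$ has a neighbor of color $j$ for every $j<i$. The \emph{Grundy number} $\Gamma(G)$ is the largest $k$ for which $G$ has such a coloring~\cite{CS}. It measures the worst behavior of the greedy algorithm and satisfies $\chi(G)\le\Gamma(G)\le\Delta(G)+1$.

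Upper bounds on the Grundy number are known for many classes. Irani~\cite{Irani} proved that an $n$-vertex $D$-degenerate graph has Grundy number $O(D\log n)$. Zaker and Soltani~\cite{ZS} obtained the bound $O(n^{1/t})$ for graphs with no cycle of length $2t$, and McDiarmid~\cite{McD} studied the worst greedy colorings of random graphs. Such bounds also matter for recoloring: by a theorem of Bonamy and Bousquet~\cite{BB}, any two $k$-colorings of $G$ are joined by single-vertex recolorings once $k\ge\Gamma(G)+1$.

Lower bounds in terms of the minimum degree $\delta(G)$ require a further hypothesis, since $\Gamma(K_{r,r})=2$. If the girth of $G$ is at least $2\delta(G)+2$, then $G$ contains an induced tree with Grundy number $\delta(G)+1$, and so $\Gamma(G)\ge\delta(G)+1$. Call a graph \emph{$C_4$-free} if it has no induced cycle of length four. In 2008, Zaker proposed that excluding this one cycle is enough.

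\begin{conjecture}[\cite{Zaker}]\label{conj:Z}
Every $C_4$-free graph $G$ satisfies $\Gamma(G)\ge\delta(G)+1$.
\end{conjecture}

For regular graphs, this lower bound meets the trivial upper bound. Gastineau, Kheddouci and Togni singled out this case and proved it for $r\le4$.

\begin{conjecture}[\cite{GKT}]\label{conj:GKT}
Every $r$-regular $C_4$-free graph has Grundy number $r+1$.
\end{conjecture}

We show that both conjectures are false, even if all cycles up to any fixed length are excluded. For an integer $q\ge1$, let $G(q)$ be the \emph{blowup} of $G$ in which every vertex $v$ becomes a clique $Q_v$ of size $q$, and $Q_u$ is completely joined to $Q_v$ exactly when $uv\in E(G)$. Thus $G(1)=G$.

\begin{theorem}\label{thm:upper}
Let $g\ge4$ be an integer and let $\varepsilon>0$. For every sufficiently large integer $r$, there is an $r$-regular bipartite graph $G$ of girth greater than $g$ such that
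\[
\Gamma(G(q))\le(1+\varepsilon)\,\frac{qr}{\ln r}\qquad\text{for every }q\ge1 .
\]
\end{theorem}

An induced $4$-cycle of $G(q)$ cannot have two vertices in the same clique $Q_v$, so $G(q)$ is $C_4$-free whenever $G$ is. If $G$ is $r$-regular, then $G(q)$ is regular of degree $q(r+1)-1$. Hence Theorem~\ref{thm:upper} has the following consequence.

\begin{corollary}\label{cor:false}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Conjectures~\ref{conj:Z} and~\ref{conj:GKT} fail for every sufficiently large degree, even for bipartite graphs of any fixed girth or more.
\item For every $c>0$, there is a graph $G$ such that every blowup $H=G(q)$ is regular and $C_4$-free and satisfies $\Gamma(H)<c\,\delta(H)$.
\end{enumerate}
\end{corollary}

Our treatment of blowups parallels the work of Huang, Ma and Zhang~\cite{HMZ} on frozen colorings, in which every vertex sees all the other colors. They described the frozen colorings of a blowup as families of maximal independent sets of the base graph, and controlled the number of colors by counting these sets against a vertex weighting. A frozen coloring is a Grundy coloring for every ordering of its colors, and both ideas have one-sided versions for Grundy colorings. Each color corresponds to a maximal independent set of the subgraph that carries this color and the later ones. Such a set need not be large. We show, however, that in a suitable sparse random graph almost all of these sets are large, and the weighted count then applies.

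That greedy color classes in random graphs are large goes back to~\cite{McD}, and Anastos and Frieze~\cite{AF} used a related argument for recoloring sparse random graphs. Here the estimate has to hold for all Grundy colorings and all $q$ at once. It also has to survive the deletion of edges, which we need in order to obtain a regular graph of large girth.

It is natural to ask how much of Conjecture~\ref{conj:GKT} remains true. For graphs of girth at least five, Theorem~\ref{thm:upper} is sharp up to a power of the logarithm.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that, for all sufficiently large $r$, every $r$-regular graph $G$ of girth at least five satisfies $\Gamma(G)\ge c\,r/\ln^{11}r$.
\end{theorem}

The proof uses the semi-random method, as in Kim's theorem on coloring graphs of girth five~\cite{Kim}. Harutyunyan, Horn and Verstra\"ete~\cite{HHV} used this method to find one small maximal independent set in a regular graph of girth five. We need a set that is small in every neighborhood, so that the construction can be repeated.

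The rest of the paper is arranged as follows. Section~2 translates Grundy colorings of blowups into maximal independent sets and collects the tools we need. Section~3 constructs the base graph. Section~4 proves Theorem~\ref{thm:upper}, Section~5 proves Theorem~\ref{thm:lower}, and Section~6 lists the questions that remain.

\section{Preliminaries}
Graphs are finite and simple. We write $N(v)$ for the neighborhood of a vertex $v$, and $e(A,B)$ for the number of edges between two disjoint sets $A$ and $B$. A graph is \emph{$D$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $D$. All asymptotic notation refers to $r\to\infty$.

Let $\alpha$ be a Grundy $k$-coloring of $G(q)$. Define the \emph{support} of color $j$ and the $j$th \emph{tail} by
\[
I_j=\{v\in V(G): \text{color $j$ appears on }Q_v\},\qquad W_j=I_j\cup I_{j+1}\cup\dots\cup I_k ,
\]
and put $W_{k+1}=\varnothing$. The first lemma is the Grundy analogue of \cite[Lemma~2.1]{HMZ}.

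\begin{lemma}\label{lem:support}
Every vertex of $G$ lies in exactly $q$ supports, and $I_j$ is a maximal independent set of $G[W_j]$ for every $j$.
\end{lemma}

\begin{proof}
Since $\alpha$ is proper, each $Q_v$ receives $q$ distinct colors and each $I_j$ is independent. Let $v\in W_j\setminus I_j$. Some vertex of $Q_v$ has a color greater than $j$, and hence has a neighbor of color $j$. This neighbor is not in $Q_v$, so it lies in $Q_u$ for some $u\in N(v)\cap I_j$.
\end{proof}

The next lemma says that a sparse tail carries few colors. It is the doubling argument behind Irani's bound~\cite{Irani}, arranged so that the estimate is linear in $q$.

\begin{lemma}\label{lem:tail}
Let $0\le t\le k$, and let $D\ge0$ and $n\ge1$ be integers. If $|W_{t+1}|\le n$ and $G[W_{t+1}]$ is $D$-degenerate, then
\[
k-t\le q+2(D+1)q\,(\log_2n+1).
\]
\end{lemma}

\begin{proof}
Put $L=2(D+1)q$, and let $B_j$ be the set of vertices of $G(q)$ with color at least $j$. Orient $G[W_{t+1}]$ so that all out-degrees are at most $D$. Lift this orientation to the blowup, orienting the edges inside each $Q_v$ arbitrarily. For $j>t$, this shows that $B_j$ spans at most $(D+1)q|B_j|=L|B_j|/2$ edges.

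Suppose that $t<j\le k-L$. Every vertex of $B_{j+L}$ has neighbors of the $L$ colors $j,\dots,j+L-1$, so $B_j$ spans at least $L|B_{j+L}|$ edges. Hence $|B_j|\ge2|B_{j+L}|$. If $k-t\ge q+iL$ for an integer $i\ge0$, then
\[
qn\ge|B_{t+1}|\ge2^i|B_{t+1+iL}|\ge2^i(k-t-iL)\ge2^iq ,
\]
and so $i\le\log_2n$. The lemma follows.
\end{proof}

We also need four standard results. The first two can be found in~\cite{AS}.

\begin{lemma}[Chernoff bound]\label{lem:chernoff}
If $Z$ is a sum of independent indicator variables and $\mathbb EZ\le\mu$, then $\Pr(|Z-\mathbb EZ|\ge x)\le2\exp(-x^2/(2\mu+x))$ for every $x>0$.
\end{lemma}

\begin{lemma}[Local Lemma]\label{lem:lll}
Consider finitely many events, each of probability at most $\pi$ and each mutually independent of all but at most $M$ of the others. If $e\pi(M+1)\le1$, then with positive probability none of them occurs.
\end{lemma}

A sequence of events is \emph{read-$h$} if each event is determined by some subset of a fixed family of independent random variables, and each variable belongs to at most $h$ of these subsets.

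\begin{lemma}[\cite{Finner,GLSS}]\label{lem:read}
Let $E_1,\dots,E_M$ be a read-$h$ sequence of events, and let $Z$ be the number of them that occur. Then
\[
\Pr(Z=M)\le\prod_{i=1}^M\Pr(E_i)^{1/h}
\qquad\text{and}\qquad
\Pr(Z\ge\mathbb EZ+x)\le\exp\Bigl(-\frac{2x^2}{hM}\Bigr)\quad(x>0).
\]
\end{lemma}

\begin{lemma}[\cite{Ore}]\label{lem:ore}
A bipartite graph with parts $X$ and $Y$ of size $n$ has an $r$-regular spanning subgraph if and only if $e(A,B)\ge r(|A|+|B|-n)$ for all $A\subseteq X$ and $B\subseteq Y$.
\end{lemma}

\section{The base graph}\label{sec:base}
Fix $g\ge4$ and $\varepsilon>0$, and choose $0<\eta<1/4$ with $(1+\eta)/(1-4\eta)<1+\varepsilon$. For a large integer $r$, put
\[
n=r^{2g+2},\qquad d=(1+\eta)r,\qquad p=\frac dn,
\]
\[
m=\frac{(1-4\eta)\ln r}{p},\qquad s=\lceil r^{1-2\eta}\rceil,\qquad h=\lceil\ln^2r\rceil .
\]
Call a sequence of sets $J_1,\dots,J_s$ \emph{thin} if each set has at most $m$ elements and each element lies in at most $h$ terms of the sequence.

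\begin{lemma}\label{lem:base}
For all sufficiently large $r$, there is an $r$-regular bipartite graph $G$ of girth greater than $g$, with parts $X$ and $Y$ of size $n$, that has the following properties.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item If $1\le a\le n$ is an integer, and $A\subseteq X$ and $B\subseteq Y$ have size at most $a$, then $e(A,B)\le pa^2+d^{2/3}a$.
\item If $J_1,\dots,J_s$ is a thin sequence of subsets of one part, then fewer than $r^{-\eta}n$ vertices of the other part have a neighbor in every $J_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_0$ be the random bipartite graph on $X\cup Y$ in which each of the $n^2$ possible edges is present independently with probability $p$. Both (P1) and (P2) are preserved when edges are deleted. We verify them for $G_0$, and then find $G$ as a spanning subgraph.

\medskip
\textbf{Step 1: Degrees and edge counts.}
By Lemma~\ref{lem:chernoff}, the degree of a given vertex differs from $d$ by more than $d^{2/3}$ with probability at most $2\exp(-d^{1/3}/3)$. Since $n$ is polynomial in $d$, with probability $1-o(1)$ all degrees lie between $d-d^{2/3}$ and $d+d^{2/3}$.

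For (P1), it suffices to consider sets with $|A|=|B|=a$. The mean of $e(A,B)$ is $pa^2\le da$, so the inequality fails with probability at most $2\exp(-d^{1/3}a/3)$. There are at most $n^{2a}$ such pairs, and
\[
\sum_{a\ge1}2n^{2a}\exp(-d^{1/3}a/3)=o(1).
\]

\medskip
\textbf{Step 2: Thin sequences.}
Fix a thin sequence $J_1,\dots,J_s$ of subsets of $X$ and a vertex $y\in Y$. Since $pm=(1-4\eta)\ln r$ and $p^2m=o(1)$, the probability that $y$ has no neighbor in a given $J_i$ is at least
\[
(1-p)^m\ge\exp(-pm-p^2m)\ge\tfrac12r^{-1+4\eta}.
\]
The $s$ events ``$y$ has a neighbor in $J_i$'' form a read-$h$ sequence in the edges at $y$. By Lemma~\ref{lem:read}, they all occur with probability at most
\[
\bigl(1-\tfrac12r^{-1+4\eta}\bigr)^{s/h}\le\exp\Bigl(-\frac{r^{2\eta}}{2h}\Bigr).
\]
Different vertices $y$ depend on disjoint sets of edges. Hence the probability that at least $r^{-\eta}n$ vertices of $Y$ have a neighbor in every $J_i$ is at most $2^n\exp(-nr^{\eta}/(2h))$.

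A thin sequence is determined by listing, for each vertex of $X$, at most $h$ indices. So there are at most $(s+1)^{hn}$ thin sequences in $X$, and the same holds in $Y$. Therefore (P2) fails with probability at most
\[
2\exp\Bigl(n\Bigl(h\ln(s+1)+\ln2-\frac{r^\eta}{2h}\Bigr)\Bigr)=o(1).
\]

\medskip
\textbf{Step 3: Short cycles.}
If two distinct cycles of length at most $g$ share a vertex, then $G_0$ has a subgraph with $v\le2g$ vertices and $v+1$ edges. The expected number of such subgraphs is
\[
O\Bigl(\sum_{v\le2g}n^vp^{v+1}\Bigr)=O(d^{2g+1}/n)=o(1).
\]
Thus we can fix a graph $G_0$ that satisfies (P1), (P2) and the degree bounds of Step~1, and whose cycles of length at most $g$ are pairwise disjoint. Delete one edge from each of these cycles. The resulting graph $G_1$ has girth greater than $g$, and its degrees lie between $d-2d^{2/3}$ and $d+d^{2/3}$.

\medskip
\textbf{Step 4: A regular spanning subgraph.}
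We check the condition of Lemma~\ref{lem:ore} in $G_1$. Let $A\subseteq X$ and $B\subseteq Y$, and assume by symmetry that $|A|\le|B|$. Put $a=|A|$ and $b=n-|B|$, so that $a+b\le n$. We must show that $e(A,B)\ge r(a-b)$, and we may assume that $b<a$.

If $b\le0.9a$, then $a\le10(a-b)$, and the degree bounds give
\[
e(A,B)\ge(d-2d^{2/3})a-(d+d^{2/3})b\ge(d-30d^{2/3})(a-b)\ge r(a-b).
\]
If $b>0.9a$, then $a<n/1.9$, and (P1) gives $e(A,Y\setminus B)\le(d/1.9+d^{2/3})a$. Hence
\[
e(A,B)\ge(0.47d-3d^{2/3})a\ge0.1ra>r(a-b).
\]
So $G_1$ has an $r$-regular spanning subgraph $G$, and this graph has all the required properties.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}
We keep the parameters of Section~\ref{sec:base}, and let $G$ be the graph given by Lemma~\ref{lem:base}. Fix $q\ge1$ and a Grundy $k$-coloring of $G(q)$, with supports $I_j$ and tails $W_j$. The lower bounds on $r$ and the implied constants below depend only on $g$ and $\eta$, and not on $q$.

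\medskip
\textbf{Step 1: Cut the coloring at the last large tail.}
Let $t$ be the largest index with $|W_t|\ge4r^{-\eta}n$. It exists because $W_1=V(G)$. By symmetry, we may assume that
\[
W:=W_t\cap Y\quad\text{satisfies}\quad|W|\ge2r^{-\eta}n .
\]
Call a color $j<t$ \emph{heavy} if $|I_j\cap X|>m$, and \emph{light} otherwise. We bound in turn the number of colors greater than $t$, the number of heavy colors and the number of light colors.

\medskip
\textbf{Step 2: The colors greater than $t$.}
We have $|W_{t+1}|<4r^{-\eta}n\le n$. By (P1), every nonempty set $U\subseteq W_{t+1}$ spans at most
\[
p|U|^2+d^{2/3}|U|\le(4dr^{-\eta}+d^{2/3})|U|
\]
edges. Hence $G[W_{t+1}]$ is $D$-degenerate for some integer $D=O(r^{1-\eta})$. Since $\log_2n=O(\ln r)$, Lemma~\ref{lem:tail} gives
\begin{equation}\label{eq:top}
k-t=O(qr^{1-\eta}\ln r).
\end{equation}

\medskip
\textbf{Step 3: The heavy colors.}
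Give weight $1/m$ to every vertex of $X$ and weight $0$ to every vertex of $Y$. The support of a heavy color has weight greater than one. By Lemma~\ref{lem:support}, the weights of all the supports add up to $qn/m$. Hence the number of heavy colors is at most
\begin{equation}\label{eq:heavy}
\frac{qn}{m}=\frac{1+\eta}{1-4\eta}\cdot\frac{qr}{\ln r}.
\end{equation}

\medskip
\textbf{Step 4: The light colors.}
We claim that there are fewer than $4qs$ light colors. Suppose otherwise, and choose light colors $j_1,\dots,j_s$ independently and uniformly at random, with repetition allowed. Every vertex of $G$ lies in $q$ supports, so it lies in a given $I_{j_i}$ with probability at most $1/(4s)$.

The probability that some vertex of $X$ lies in $I_{j_i}$ for more than $h$ indices $i$ is therefore at most
\[
n\binom sh(4s)^{-h}\le\frac n{h!}<\frac12 .
\]
Moreover, the expected number of vertices of $W$ in $I_{j_1}\cup\dots\cup I_{j_s}$ is at most $|W|/4$. By Markov's inequality, this number exceeds $|W|/2$ with probability at most $1/2$.

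So we can fix $j_1,\dots,j_s$ such that the sets $J_i=I_{j_i}\cap X$ form a thin sequence, and at least $|W|/2\ge r^{-\eta}n$ vertices of $W$ lie in none of the sets $I_{j_i}$. Let $y$ be one of these vertices. For every $i$ we have $j_i<t$, so $y\in W_{j_i}\setminus I_{j_i}$. By Lemma~\ref{lem:support}, the vertex $y$ has a neighbor in $I_{j_i}$, and this neighbor lies in $J_i$ because $y\in Y$. Thus at least $r^{-\eta}n$ vertices of $Y$ have a neighbor in every $J_i$, contrary to (P2). This proves the claim.

\medskip
\textbf{Step 5: The total.}
Every color other than $t$ is greater than $t$, heavy or light. By \eqref{eq:top}, \eqref{eq:heavy} and Step~4,
\[
k\le\frac{1+\eta}{1-4\eta}\cdot\frac{qr}{\ln r}+O(qr^{1-\eta}\ln r).
\]
By the choice of $\eta$, the right-hand side is at most $(1+\varepsilon)qr/\ln r$ when $r$ is large.
\hfill$\qed$

\begin{remark}
The graph $G$ has only polynomially many vertices in terms of $r$, and this is used in \eqref{eq:top}. It does not suffice to take a random $r$-regular graph with $r$ fixed and the order tending to infinity. Such a graph contains large induced trees, and so has Grundy number $r+1$ with high probability.
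\end{remark}

\section{Proof of Theorem~\ref{thm:lower}}
Throughout this section, $r$ is large, $\ell=\ln r$, and all implied constants are absolute. The key step is to find a maximal independent set whose deletion changes every degree only slightly.

\begin{lemma}\label{lem:nibble}
There is an absolute constant $K$ with the following property. Let $H$ be a graph of girth at least five whose degrees all lie between $(1-1/\ell)r$ and $r$. Then $H$ has a maximal independent set $I$ such that $|N(v)\cap I|\le K\ell^{10}$ for every $v\in V(H)$.
\end{lemma}

\begin{proof}
Put
\[
b=\ell^4,\qquad\rho=\ell^{-5},\qquad\sigma=(1-\rho)^{(1+4/\ell)b},\qquad\tau=1-\frac1\ell+\frac{10}{\ell^2},
\]
and let $d_t=\sigma^tr$ and $u_t=\tau^tr$. Note that $\sigma\le e^{-1/\ell}\le\tau$ and $\sigma=1-1/\ell-O(\ell^{-2})$. Let $T$ be the least integer with $d_T<\ell^{10}$. Then $T\le\ell^2$. Since $\tau/\sigma=1+O(\ell^{-2})$, there is an absolute constant $K_0\ge1$ such that
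\[
d_t\le u_t\le K_0d_t\qquad(0\le t\le T).
\]

For $t=0,\dots,T$, we construct an independent set $S_t$, a set $R_t\supseteq S_t$ of \emph{used} vertices, and a set $A_t$ of \emph{candidates}. Let $U_t$ be the set of vertices that lie outside $R_t$ and have no neighbor in $S_t$. We require that $A_t\subseteq U_t$ and that the following conditions hold, where $\epsilon_t=1/\ell+t/\ell^3\le2/\ell$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every $v\in U_t$ satisfies $(1-\epsilon_t)d_t\le|N(v)\cap A_t|\le(1+\epsilon_t)d_t$.
\item Every $v\in V(H)$ satisfies $|N(v)\cap U_t|\le u_t$.
\item Every $v\in V(H)$ satisfies $|N(v)\cap R_t|\le2K_0bt$.
\end{enumerate}
For $t=0$, take $S_0=R_0=\varnothing$ and $A_0=V(H)$. Suppose that the sets have been constructed for some $t<T$, so that $u_t\ge d_t\ge\ell^{10}$.

We make two random choices. In each of them, there are at most two bad events for each vertex $v$. Every such event has probability $\exp(-\Omega(\ell^2))$ and is determined by independent choices made at vertices within distance three of $v$. It is therefore mutually independent of all but at most $r^7$ other bad events, and Lemma~\ref{lem:lll} lets us avoid all of them.

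\medskip
\textbf{Step 1: Choose a sparse set of candidates.}
Put each vertex of $A_t$ into a set $B$ independently with probability $b/d_t$. By (a), the mean of $|N(v)\cap B|$ lies between $(1-2/\ell)b$ and $(1+2/\ell)b$ for every $v\in U_t$. By (b), it is at most $K_0b$ for every $v\in V(H)$. Using Lemmas~\ref{lem:chernoff} and~\ref{lem:lll}, we fix $B$ such that
\begin{equation}\label{eq:B}
(1-4/\ell)b\le|N(v)\cap B|\le(1+4/\ell)b\qquad(v\in U_t),
\end{equation}
and $|N(v)\cap B|\le2K_0b$ for every $v\in V(H)$. Set $R_{t+1}=R_t\cup B$. Then (c) holds for $t+1$, and $U_{t+1}$ will be a subset of $U_t\setminus B$.

\medskip
\textbf{Step 2: Enlarge the independent set.}
\emph{Activate} each vertex of $B$ independently with probability $\rho$. Call a vertex \emph{selected} if it is activated and none of its neighbors is. Let $S_{t+1}$ consist of $S_t$ and the selected vertices. This set is independent because $B\subseteq U_t$.

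For each $w\in A_t\setminus B$, toss an independent coin that succeeds with probability $\sigma(1-\rho)^{-|N(w)\cap B|}$, which is at most one by \eqref{eq:B}. Put $w$ into $A_{t+1}$ if its coin succeeds and none of its neighbors is activated. Then $A_{t+1}\subseteq U_{t+1}$, and every $w\in A_t\setminus B$ enters $A_{t+1}$ with probability exactly $\sigma$.

\medskip
\textbf{Step 3: Verify (a).}
Let $v\in U_t\setminus B$. Two neighbors of $v$ have no common neighbor other than $v$, and $v\notin B$. So the events $w\in A_{t+1}$, for $w\in N(v)\cap(A_t\setminus B)$, are independent. By (a) and \eqref{eq:B}, the mean of $|N(v)\cap A_{t+1}|$ differs from $d_{t+1}=\sigma d_t$ by at most $\epsilon_td_{t+1}+2b$.

By Lemma~\ref{lem:chernoff}, a deviation of $d_t/(3\ell^3)$ from the mean has probability $\exp(-\Omega(\ell^4))$. If no such deviation occurs, then (a) holds at $v$ for $t+1$, because $2b+d_t/(3\ell^3)\le d_{t+1}/\ell^3$.

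\medskip
\textbf{Step 4: Verify (b).}
Let $v\in V(H)$. For $w\in N(v)\cap U_t$, put $B_w=(N(w)\cap B)\setminus\{v\}$, and let $E_w$ be the event that no vertex of $B_w$ is selected. If $w\in U_{t+1}$, then $E_w$ occurs.

For $x\in B_w$, consider the event that $x$ is the only activated vertex of $B_w\cup(N(x)\cap B)$. This set has at most $4b$ elements by \eqref{eq:B}, so the event has probability at least $\rho(1-4b\rho)=\rho(1-4/\ell)$. These events are pairwise disjoint, and each of them implies that $E_w$ does not occur. Hence
\[
1-\Pr(E_w)\ge\bigl((1-4/\ell)b-1\bigr)\rho\,(1-4/\ell)\ge\frac1\ell-\frac9{\ell^2}.
\]
By (b), the expected number of events $E_w$ that occur is at most $u_{t+1}-u_t/\ell^2$.

The event $E_w$ is determined by the activations of the vertices in $B_w$ and of their neighbors in $B$. Since $H$ has no $4$-cycle, every vertex lies in at most one set $B_w$. Since every vertex of $B$ has at most $2b$ neighbors in $B$, the events $E_w$ form a read-$\lfloor2b+1\rfloor$ sequence. By Lemma~\ref{lem:read}, condition (b) fails at $v$ for $t+1$ with probability at most
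\[
\exp\Bigl(-\frac{2u_t}{\ell^4(2b+1)}\Bigr)=\exp(-\Omega(\ell^2)).
\]
By Lemma~\ref{lem:lll}, some outcome of Step~2 satisfies both (a) and (b) for $t+1$. This completes the construction.

\medskip
\textbf{Step 5: Extend to a maximal independent set.}
Extend $S_T$ to a maximal independent set $I$ of $H$. No vertex of $I$ has a neighbor in $S_T$, so $I\subseteq R_T\cup U_T$. By (b) and (c), every vertex has at most
\[
u_T+2K_0bT\le K_0\ell^{10}+2K_0\ell^6\le3K_0\ell^{10}
\]
neighbors in $I$. We may therefore take $K=3K_0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:lower}]
Put $k=\lfloor r/(K\ell^{11})\rfloor$ and $H_1=G$. For $j=1,\dots,k$, let $I_j$ be the maximal independent set of $H_j$ given by Lemma~\ref{lem:nibble}, and put $H_{j+1}=H_j-I_j$. The lemma applies at every step. Indeed, $H_j$ is nonempty because the previous graph has an edge, and each of its vertices has degree at least
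\[
r-(j-1)K\ell^{10}\ge(1-1/\ell)r .
\]
Give color $j$ to the vertices of $I_j$ for $j\le k$, and color $H_{k+1}$ greedily with the colors $k+1,k+2,\dots$. By the maximality of $I_j$, every vertex of $H_{j+1}$ has a neighbor of color $j$. We obtain a Grundy coloring of $G$ with at least $k$ colors.
\end{proof}

\section{Conclusion}
We have disproved Conjectures~\ref{conj:Z} and~\ref{conj:GKT} by counting the maximal independent sets that support a greedy coloring. We have also shown that the least Grundy number of an $r$-regular graph of girth at least five lies between $\Omega(r/\ln^{11}r)$ and $(1+o(1))r/\ln r$. We made no attempt to optimize the exponent $11$, and we expect the upper bound to be the truth.

Two further questions remain. Our lower bound uses regularity and the absence of triangles, so it does not decide whether every $C_4$-free graph satisfies $\Gamma(G)\ge\delta(G)^{1-o(1)}$. Our counterexamples exist only for large $r$, so the least degree for which Conjecture~\ref{conj:GKT} fails is also unknown.

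\begin{thebibliography}{99}

\bibitem{AS}
N.~Alon and J.~H.~Spencer.
\newblock \emph{The Probabilistic Method}.
\newblock Wiley, fourth edition, 2016.

\bibitem{AF}
M.~Anastos and A.~Frieze.
\newblock On the connectivity of proper colorings of random graphs and hypergraphs.
\newblock \emph{Random Structures Algorithms}, 56:988--997, 2020.

\bibitem{BB}
M.~Bonamy and N.~Bousquet.
\newblock Recoloring graphs via tree decompositions.
\newblock \emph{European J. Combin.}, 69:200--213, 2018.

\bibitem{CS}
C.~A.~Christen and S.~M.~Selkow.
\newblock Some perfect coloring properties of graphs.
\newblock \emph{J. Combin. Theory Ser. B}, 27:49--59, 1979.

\bibitem{Finner}
H.~Finner.
\newblock A generalization of H\"older's inequality and some probability inequalities.
\newblock \emph{Ann. Probab.}, 20:1893--1901, 1992.

\bibitem{GKT}
N.~Gastineau, H.~Kheddouci, and O.~Togni.
\newblock On the family of $r$-regular graphs with Grundy number $r+1$.
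\newblock \emph{Discrete Math.}, 328:5--15, 2014.

\bibitem{GLSS}
D.~Gavinsky, S.~Lovett, M.~Saks, and S.~Srinivasan.
\newblock A tail bound for read-$k$ families of functions.
\newblock \emph{Random Structures Algorithms}, 47:99--108, 2015.

\bibitem{HHV}
A.~Harutyunyan, P.~Horn, and J.~Verstra\"ete.
\newblock Independent dominating sets in graphs of girth five.
\newblock Manuscript.

\bibitem{HMZ}
T.~Huang, Y.~Ma, and J.~Zhang.
\newblock Frozen colorings and recolorability of blowups.
\newblock arXiv:2610.27527, 2026.

\bibitem{Irani}
S.~Irani.
\newblock Coloring inductive graphs on-line.
\newblock \emph{Algorithmica}, 11:53--72, 1994.

\bibitem{Kim}
J.~H.~Kim.
\newblock On Brooks' theorem for sparse graphs.
\newblock \emph{Combin. Probab. Comput.}, 4:97--132, 1995.

\bibitem{McD}
C.~McDiarmid.
\newblock Colouring random graphs badly.
\newblock In R.~J.~Wilson, editor, \emph{Graph Theory and Combinatorics}, pages 76--86. Pitman, 1979.

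\bibitem{Ore}
O.~Ore.
\newblock Graphs and subgraphs.
\newblock \emph{Trans. Amer. Math. Soc.}, 84:109--136, 1957.

\bibitem{Zaker}
M.~Zaker.
\newblock New bounds for the chromatic number of graphs.
\newblock \emph{J. Graph Theory}, 58:110--122, 2008.

\bibitem{ZS}
M.~Zaker and H.~Soltani.
\newblock First-Fit colorings of graphs with no cycles of a prescribed even length.
\newblock \emph{J. Comb. Optim.}, 32:775--783, 2016.

\end{thebibliography}

\end{document}
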